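\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Short proofs of the Liv\v{s}ic theorems for Banach cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zou and Cao that a H\"older Banach cocycle with trivial periodic data is a coboundary for every hyperbolic measure, ergodic or not. The proof uses no subadditive ergodic theory, no Lyapunov norm for the cocycle and no selection over ergodic components. It produces one Borel solution for all hyperbolic measures. The same estimates give a short proof of their theorem on the H\"older regularity of solutions over Anosov diffeomorphisms.
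\end{abstract}

\maketitle

\section{Introduction}

Let $f:M\to M$ be a dynamical system and let $A$ be a map from $M$ to a group $G$. One calls $A$ a \emph{coboundary} when the \emph{cohomological equation}
\[A=(C\circ f)\cdot C^{-1}\]
has a solution $C:M\to G$. Liv\v{s}ic \cite{L71,L72} showed that for a transitive hyperbolic system and a real H\"older function, periodic orbits carry the only obstruction, and that measurable solutions are H\"older continuous. We are concerned with the group $G=GL(X)$ of invertible bounded operators on a Banach space $X$. The closest earlier results are the following.

$\bullet$ \emph{Uniformly hyperbolic systems.} Existence of solutions is due to Kalinin \cite{K11} for $GL(d,\mathbb R)$ and to Grabarnik and Guysinsky \cite{GG} for Banach rings. Sadovskaya \cite{S15,S17} obtained regularity of measurable solutions for fiber bunched cocycles, and Butler \cite{Bu} removed fiber bunching in finite dimension.

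$\bullet$ \emph{Nonuniformly hyperbolic systems.} For ergodic hyperbolic measures, the real case is \cite[Theorem S.4.17]{KH}. The matrix case was proved by Zou and Cao \cite{ZC19} and by Backes and Poletti \cite{BaP}.

Zou and Cao \cite{ZC} then proved the two theorems below for $GL(X)$. The purpose of this paper is to give simpler proofs of both.

\subsection{The nonuniform Liv\v{s}ic theorem for $G=GL(X)$}
Measures are Borel probability measures. An invariant measure is \emph{hyperbolic} if almost every point has no zero Lyapunov exponent for $Df$. A map on $M$ is \emph{$\mu$-continuous} if its restriction to each of countably many compact sets is continuous and the union of these sets has full measure.

\begin{theorem}\label{thmA}
Let $M$ be a compact manifold, $f:M\to M$ a $C^{1+\gamma}$ diffeomorphism and $\mu$ a hyperbolic invariant measure, not necessarily ergodic. Suppose that $A:M\to GL(X)$ is $\alpha$-H\"older and that
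\begin{equation}\label{per}
A(f^{n-1}p)\cdots A(fp)A(p)=\Id\quad\text{whenever } n\ge1 \text{ and } f^np=p.
\end{equation}
Then there is a $\mu$-continuous $C:M\to GL(X)$ with
\begin{equation}\label{cob}
A(x)=C(fx)C(x)^{-1}\quad\text{for $\mu$-almost every }x.
\end{equation}
Moreover, $C$ can be chosen Borel and independent of $\mu$.
\end{theorem}

The last sentence is a by-product of our construction. The proof in \cite{ZC} has three stages, and we replace each of them.

The first stage shows that the cocycle has zero exponents. In \cite{ZC} this is quoted from the periodic approximation theorem of Kalinin and Sadovskaya \cite{KS18}, which rests on Lyapunov norms and on the Karlsson--Margulis lemma \cite{KM}. Both \cite{GG} and \cite{KS18} prolong an orbit segment of length $n$ at one end, by a small multiple of $n$, before closing it. We borrow this device but prolong \emph{both} ends. The periodic orbit is then $e^{-cn}$-close to the whole original segment, and a crude telescoping estimate is enough.

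The second stage shows that the cocycle is near the identity along close returns. We cut the orbit at its midpoint, as in \cite{BaP}, and use the standard holonomy estimate (compare \cite[Proposition 2.5]{V}). Written as a product, this estimate needs bounds along only one of the two orbits, so Lyapunov norms are not needed.

The third stage constructs $C$. In \cite{ZC} this is done along a dense orbit for each ergodic component. The solutions are then assembled by extending a theorem of Fisher, Morris and Whyte \cite{FMW}, using Rokhlin's theory and von Neumann's selection theorem. We instead define $C(x)$ as one explicit limit, taken as the orbit of $x$ approaches a canonical point. Choosing a least point in an orbit closure is a familiar idea in descriptive set theory; see the proof of the marker lemma in \cite{KeM}.

From smooth ergodic theory we use only Pesin blocks and Katok's closing lemma, which the earlier proofs also use. The other tools are the theorems of Birkhoff and Lusin.

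\subsection{Regularity of solutions}
An invariant measure of an Anosov diffeomorphism has \emph{local product structure} if, on small product neighborhoods, it is equivalent to the product of its stable and unstable projections.

\begin{theorem}\label{thmB}
Let $f$ be an Anosov diffeomorphism of a compact manifold $M$, and let $\mu$ be an ergodic invariant measure with full support and local product structure. If $A:M\to GL(X)$ is $\alpha$-H\"older and $C$ is a $\mu$-continuous solution of \eqref{cob}, then $C$ agrees almost everywhere with an $\alpha$-H\"older map $\widehat C$ such that $A(x)=\widehat C(fx)\widehat C(x)^{-1}$ for all $x\in M$.
\end{theorem}

We keep two ideas from earlier proofs: the holonomy invariance of $C$ (see \cite{S15} and \cite[Lemma 4.1]{ZC}), and attaching a typical past and future to a given orbit segment (see \cite{Bu} and \cite[Lemma 4.3]{ZC}). Our telescoping estimate then gives uniform subexponential growth directly. Periodic orbits, specification and the Gou\"ezel--Karlsson theorem, all used in \cite{ZC}, do not appear.

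\section{Preliminaries and notation}

\subsection{Cocycles and growth}
For any point $x\in M$ we write $x_i=f^ix$. The cocycle generated by $A$ is
\[\A_x^0=\Id,\qquad \A_x^n=A(x_{n-1})\cdots A(x_0),\qquad \A_x^{-n}=(\A^n_{x_{-n}})^{-1}\qquad(n\ge1).\]
Thus $\A_x^{m+n}=\A_{x_n}^m\A_x^n$ for all $m,n\in\Z$. For $g,h\in GL(X)$ put, as in \cite{GG},
\[|g|=\max\{\|g\|,\|g^{-1}\|\},\qquad d(g,h)=\max\{\|g-h\|,\|g^{-1}-h^{-1}\|\}.\]
The metric $d$ is complete, and it is within a factor $2$ of the metric used in \cite{ZC}. Inversion preserves both $|\cdot|$ and $d$. We have $|g|\ge1$ and
\begin{equation}\label{ineq}
|gh|\le|g||h|,\qquad |g|\le|h|+d(g,h),\qquad d(agb,ahb)\le|a||b|\,d(g,h).
\end{equation}

Let $\rho(g)=\log(1+d(g,\Id))$, so that $\log|g|\le\rho(g)\le d(g,\Id)$. Since $d(gh,\Id)\le|h|\,d(g,\Id)+d(h,\Id)$, we have $\rho(gh)\le\rho(g)+\rho(h)$. Therefore $D(g,h)=\rho(gh^{-1})$ is a metric. By \eqref{ineq},
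\begin{equation}\label{comp}
|g|\le e^{D(g,h)}|h|,\qquad D(g,h)\le|h|\,d(g,h),\qquad d(g,h)\le|h|\,(e^{D(g,h)}-1).
\end{equation}
So $D$ is complete and defines the same topology as $d$.

Fix $r,H>0$ such that, for all $x,y\in M$, $n\in\Z$ and $m=\pm1$,
\[|\A_x^n|\le e^{r|n|},\qquad d(\A_x^{m},\A_y^{m})\le H\dist(x,y)^\alpha.\]
We will use the following standard fact several times.

\begin{lemma}\label{temp}
Let $\mu$ be invariant and let $\varphi:M\to\mathbb R$ be measurable, with $\varphi\circ f-\varphi$ essentially bounded. Then $\varphi(x_n)=o(|n|)$ as $n\to\pm\infty$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
Birkhoff's theorem for $\varphi\circ f-\varphi$ shows that $\varphi(x_n)/n$ converges almost everywhere as $n\to+\infty$. It converges to $0$ in measure, because all the functions $\varphi\circ f^n$ have the same distribution. The same argument applies to $f^{-1}$.
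\end{proof}

\subsection{Pesin blocks and the closing lemma}
Let $f$ be $C^{1+\gamma}$. For each rational $\sigma>0$ fix $\eps>0$ sufficiently small compared with $\sigma$. For $k\ge1$, the \emph{Pesin block} $\Lambda_k=\Lambda_k(\sigma)$ consists of the points $x$ with a splitting $T_xM=E^s\oplus E^u$ whose images $E^{s,u}_m=Df^mE^{s,u}$ satisfy
\[\|Df^n|_{E^s_m}\|,\ \|Df^{-n}|_{E^u_m}\|\le e^{\eps(k+|m|)-\sigma n},\qquad \tan\angle(E^s_m,E^u_m)\ge e^{-\eps(k+|m|)}\]
for all $m\in\Z$ and $n\ge1$. These countably many sets are compact, satisfy $f^{\pm1}\Lambda_k\subset\Lambda_{k+1}$, and are defined without reference to a measure. Their union has full measure for every ergodic hyperbolic measure, and hence for every hyperbolic measure \cite{BP,P}.

\begin{lemma}[Katok's closing lemma]\label{close}
Each Pesin block $\Lambda$ has a rate $\lambda>0$ with the following property. For every $\delta>0$ there is $\beta>0$ such that, if $n\ge1$, $x,x_n\in\Lambda$ and $\dist(x,x_n)<\beta$, then some point $p=f^np$ satisfies
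\[\dist(x_i,p_i)\le\delta e^{-\lambda\min\{i,n-i\}},\qquad 0\le i\le n.\]
\end{lemma}

See \cite{Ka}, \cite[Theorem 15.1.2]{BP} and \cite[Lemma 2.1]{KS18}. The lemma is often quoted in the presence of an ergodic measure, so we recall why none is needed. Katok's shadowing lemma (\cite[Theorem 5.1]{P}, \cite[Lemma 2.1]{WS}) gives, for fixed $\sigma$, a number $\lambda>0$ and, for every small $\delta>0$, positive numbers $\beta_1,\beta_2,\dots$ such that the following holds. If
\[y^{i}\in\Lambda_{s_i},\qquad |s_{i+1}-s_i|\le1,\qquad \dist(fy^{i},y^{i+1})\le\beta_{s_i}\qquad(i\in\Z),\]
then exactly one point $p$ satisfies $\dist(p_i,y^{i})\le\delta e^{-\lambda s_i}$ for all $i$. For $\Lambda=\Lambda_k$, apply this with $\delta/2$ to the $n$-periodic sequences given by $y^{i}=x_i$ and $s_i=k+\min\{i,n-i\}$ for $0\le i<n$. Uniqueness gives $f^np=p$, and Lemma \ref{close} follows with $\beta=\min\{\beta_k,\beta_{k+1},\delta/2\}$.

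\subsection{Anosov diffeomorphisms and local product structure}
Let $f$ be Anosov. There are $\tau,\delta_0>0$ and $\kappa\ge1$ such that the point $[x,y]=W^s_{loc}(x)\cap W^u_{loc}(y)$ is defined and continuous in $(x,y)$ for $\dist(x,y)<\delta_0$, and
\begin{equation}\label{bracket}
\dist(f^i[x,y],x_i),\ \dist(f^{-i}[x,y],y_{-i})\le\kappa e^{-\tau i}\dist(x,y),\qquad i\ge0;
\end{equation}
see \cite[Section 6.4]{KH}. On a product neighborhood $U$, the bracket takes one coordinate from $x$ and the other from $y$. It therefore sends $\mu|_U\times\mu|_U$ to the product of the two projections of $\mu|_U$. Suppose that $\mu$ has local product structure. Covering $M$ by finitely many such neighborhoods and decreasing $\delta_0$, we obtain:
\begin{equation}\label{lps}
\begin{gathered}
\text{if $\mu(\Omega)=1$, then $[x,y]\in\Omega$}\\
\text{for $(\mu\times\mu)$-almost every $(x,y)$ with $\dist(x,y)<\delta_0$.}
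\end{gathered}
\end{equation}

\section{Proof of Theorem \ref{thmA}}

Lemmas \ref{tele} and \ref{hol} hold for every $\alpha$-H\"older cocycle and will be used again in Section \ref{secB}. The rest of this section assumes the hypotheses of Theorem \ref{thmA}.

\subsection{Subexponential growth}

\begin{lemma}\label{tele}
Let $\chi\ge0$, $c>0$ and $\eps=c\alpha/4$, and let $n$ be so large that $2Hn\le e^{\eps n}$. Suppose that
\begin{equation}\label{sub}
|\A_{x_i}^{j-i}|\le e^{\chi(j-i)+\eps n},\qquad 0\le i\le j\le n,
\end{equation}
and that $\dist(x_i,y_i)\le e^{-cn}$ for $0\le i\le n$. Then $|\A_x^n|\le|\A_y^n|+e^{(\chi-\eps)n}$.
\end{lemma}

\begin{proof}
We prove $d(\A_x^m,\A_y^m)\le e^{\chi m-\eps n}$ for $0\le m\le n$ by induction; the case $m=0$ is trivial. The inductive hypothesis and \eqref{sub} give $|\A_y^i|\le2e^{\chi i+\eps n}$ for $i<m$. Replacing the factors of $\A_x^m$ one at a time by those of $\A_y^m$, we get
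\begin{align*}
d(\A_x^m,\A_y^m)&\le\sum_{i=0}^{m-1}|\A_{x_{i+1}}^{m-i-1}|\;d(A(x_i),A(y_i))\;|\A_y^i|\\
&\le n\cdot 2e^{\chi m+2\eps n}\cdot He^{-4\eps n}\le e^{\chi m-\eps n}.
\end{align*}
Now take $m=n$ and use \eqref{ineq}.
\end{proof}

\begin{proposition}\label{zero}
For $\mu$-almost every $x$, we have $\log|\A_x^n|=o(|n|)$ as $n\to\pm\infty$.
\end{proposition}

\begin{proof}
The map $f^{-1}$ with the generator $x\mapsto A(f^{-1}x)^{-1}$ also satisfies the hypotheses of Theorem \ref{thmA}. So it suffices to show that the invariant Borel function
\[\chi(x)=\limsup_{n\to+\infty}\tfrac1n\log|\A_x^n|\in[0,r]\]
vanishes almost everywhere.

Cover each Pesin block by finitely many compact subsets of diameter less than the number $\beta$ that Lemma \ref{close} gives for $\delta=1$. For each such piece $P$ and each rational $s>0$, define
\[\psi_P(x)=\min\{|k|:x_k\in P\},\qquad \varphi_s(x)=\sup_{m\ge0}\big(\log|\A_x^m|-(\chi(x)+s)m\big),\]
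with $\psi_P=0$ on orbits that miss $P$. These functions are finite. Under one iterate of $f$ they change by at most $1$ and $2r+s$, respectively. By Lemma \ref{temp}, almost every $x$ lies in some piece $P$ and satisfies
\begin{equation}\label{typ}
\psi_P(x_n)=o(|n|),\qquad \varphi_s(x_n)=o(|n|)\quad\text{for all rational }s>0.
\end{equation}

Fix such an $x$ and suppose that $\chi=\chi(x)>0$. Let $\lambda$ be the rate of the block from which $P$ was cut, and put
\[\eta=\chi/(5r),\qquad c=\lambda\eta,\qquad \eps=c\alpha/4.\]
By \eqref{typ}, the orbit of $x$ visits $P$ within $o(n)$ of each of the times $-\frac32\eta n$ and $n+\frac32\eta n$. So for every large $n$ there are integers $a,b\in[\eta n,2\eta n]$ with $x_{-a},x_{n+b}\in P$. Closing the segment from $x_{-a}$ to $x_{n+b}$ gives a point $y=f^{a+n+b}y$ with
\[\dist(x_i,y_i)\le e^{-\lambda\min\{a+i,\,n+b-i\}}\le e^{-cn},\qquad 0\le i\le n.\]
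By \eqref{per}, $\A_y^n=(\A_{y_n}^{a+b})^{-1}$. Hence $|\A_y^n|\le e^{r(a+b)}\le e^{4\chi n/5}$.

Next, take a rational $s\in(0,\eps)$. For $0\le i\le j\le n$, \eqref{typ} gives
\[\log|\A_{x_i}^{j-i}|\le(\chi+s)(j-i)+\varphi_s(x_i)\le\chi(j-i)+sn+o(n),\]
uniformly in $i$ and $j$. So \eqref{sub} holds for every large $n$, and Lemma \ref{tele} yields
\[|\A_x^n|\le e^{4\chi n/5}+e^{(\chi-\eps)n}\quad\text{for every large }n.\]
This contradicts the definition of $\chi$.
\end{proof}

\subsection{Close returns}
For $\lambda>0$ and $l\ge1$, define the compact set
\[\RR(\lambda,l)=\{x\in M:\ |\A_x^n|\le le^{\lambda\alpha|n|/3}\text{ for all }n\in\Z\}.\]

\begin{lemma}\label{hol}
There is $L=L(\lambda,l)$ with the following property. Let $x\in\RR(\lambda,l)$, $y\in M$, $m\in\Z$ and $\delta>0$. If $\dist(x_i,y_i)\le\delta e^{-\lambda|i|}$ for all $i\ne m$ in the closed interval between $0$ and $m$, then
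\[\rho\big((\A_x^m)^{-1}\A_y^m\big)\le L\delta^\alpha.\]
\end{lemma}

\begin{proof}
By time reversal we may assume $m\ge0$. Then
\[(\A_x^m)^{-1}\A_y^m=g_{m-1}\cdots g_0,\qquad g_i=(\A_x^{i+1})^{-1}A(y_i)\A_x^i.\]
Replacing $y_i$ by $x_i$ in $g_i$ gives the identity. So by \eqref{ineq},
\[\rho(g_i)\le d(g_i,\Id)\le l^2e^{\lambda\alpha(2i+1)/3}\cdot H\delta^\alpha e^{-\lambda\alpha i}.\]
These bounds form a convergent geometric series, and $\rho$ is subadditive.
\end{proof}

List as $K_1,K_2,\dots$ the nonempty sets $\Lambda\cap\RR(\lambda,l)$, where $\Lambda$ is a Pesin block, $\lambda$ is its rate and $l$ is a positive integer. They are compact and do not depend on $\mu$. By Proposition \ref{zero}, their union has full measure.

\begin{lemma}\label{ret}
For each $j$ and each $\xi>0$ there is $\beta>0$ such that $\rho(\A_x^n)\le\xi$ whenever $n\in\Z$, $x,x_n\in K_j$ and $\dist(x,x_n)<\beta$.
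\end{lemma}

\begin{proof}
Write $K_j=\Lambda\cap\RR(\lambda,l)$. Choose $\delta$ with $2L\delta^\alpha\le\xi$, and take $\beta$ from Lemma \ref{close}. Exchanging $x$ and $x_n$ if necessary, we may assume $n\ge1$. Let $p$ be the periodic point given by that lemma, and put $m=\lfloor n/2\rfloor$. By \eqref{per}, $\A_p^{m-n}=\A_p^m$. Hence
\[\A_x^n=(\A_{x_n}^{m-n})^{-1}\A_x^m=\big[(\A_{x_n}^{m-n})^{-1}\A_p^{m-n}\big]\big[(\A_x^m)^{-1}\A_p^m\big]^{-1}.\]
Lemma \ref{hol} applies to the first factor backwards from $x_n$, and to the second forwards from $x$. Thus $\rho(\A_x^n)\le2L\delta^\alpha$.
\end{proof}

\subsection{Construction of the solution}
Every nonempty compact metric space is a continuous image of the Cantor set. Choose Cantor sets $T_j\subset[2j,2j+1]$ and a continuous map $\pi$ on the closed set $T=\bigcup_jT_j$ with $\pi(T_j)=K_j$. Define
\[\theta(x)=\min\pi^{-1}(x)\quad\text{for }x\in\textstyle\bigcup_jK_j,\qquad \theta(x)=+\infty\quad\text{otherwise}.\]
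The function $\theta$ is Borel, because its sublevel sets $\pi(T\cap[0,s])$ are compact. Put
\[t(x)=\inf_{n\in\Z}\theta(x_n),\qquad Y=\{x:t(x)<\infty\}.\]
Then $t$ is an invariant Borel function and $\mu(Y)=1$.

Let $x\in Y$. Call a sequence of integers $(n_k)$ \emph{minimizing for $x$} if $\theta(x_{n_k})\to t(x)$. Since $T$ is closed, $t(x)$ lies in some $T_j$. For a minimizing sequence, $\theta(x_{n_k})$ eventually lies in the same $T_j$. So the points $x_{n_k}=\pi(\theta(x_{n_k}))$ eventually lie in $K_j$, and they converge to $\pi(t(x))$. By Lemma \ref{ret},
\[D(\A_x^{n_k},\A_x^{n_{k'}})=\rho\big(\A_{f^{n_{k'}}x}^{\,n_k-n_{k'}}\big)\longrightarrow0\qquad(k,k'\to\infty).\]
Since $D$ is complete, we may define
\[C(x)=\Big(\lim_{k\to\infty}\A_x^{n_k}\Big)^{-1}.\]
Interlacing two minimizing sequences gives another one, so $C(x)$ does not depend on the sequence. Set $C=\Id$ outside $Y$.

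If $(n_k)$ is minimizing for $x$, then $(n_k-1)$ is minimizing for $fx$. Passing to the limit in $\A_x^{n_k}=\A_{fx}^{n_k-1}A(x)$ gives $C(x)^{-1}=C(fx)^{-1}A(x)$. Thus
\[A(x)=C(fx)C(x)^{-1}\quad\text{for every }x\in Y.\]

It remains to check $\mu$-continuity. Let $n_k(x)$ be the first $n$ in the list $0,1,-1,2,-2,\dots$ with $\theta(x_n)<t(x)+1/k$. This is a Borel function on $Y$, and $(n_k(x))$ is minimizing for $x$. So $C|_Y$ is the pointwise limit of the Borel maps $x\mapsto(\A_x^{n_k(x)})^{-1}$, all of which take values in the $\sigma$-compact set $\{\A_z^n:z\in M,\ n\in\Z\}$. Hence $C$ is Borel and has separable range, and Lusin's theorem shows that it is $\mu$-continuous. The definitions of $Y$ and $C$ do not involve $\mu$. This proves Theorem \ref{thmA}. \qed

\section{Proof of Theorem \ref{thmB}}\label{secB}

\subsection{The solution along stable and unstable leaves}
Fix a compact set $F$ with $\mu(F)>1/2$ on which $C$ is continuous. Apply Lemma \ref{temp} to $\log|C|$, which changes by at most $r$ under one iterate, and apply Birkhoff's theorem to $F$. We obtain an invariant Borel set $\Omega$ of full measure such that every $x\in\Omega$ satisfies
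\[\A_x^n=C(x_n)C(x)^{-1}\quad(n\in\Z),\qquad \log|C(x_n)|=o(|n|),\]
and visits $F$ with frequency $\mu(F)$ in both time directions. In particular, $\Omega\subset\bigcup_l\RR(\tau,l)$.

\begin{lemma}\label{leaf}
Let $x\in\Omega\cap\RR(\tau,l)$ and $y\in\Omega$. Suppose that $\dist(x_i,y_i)\le\delta e^{-\tau|i|}$ for all $i\ge0$, or for all $i\le0$. Then $D(C(x),C(y))\le L\delta^\alpha$, where $L=L(\tau,l)$.
\end{lemma}

\begin{proof}
Both orbits visit $F$ with frequency greater than $1/2$. So there are infinitely many $m$ of the relevant sign with $x_m,y_m\in F$. Along these times, uniform continuity of $C|_F$ gives
\[(\A_x^m)^{-1}\A_y^m=C(x)\,C(x_m)^{-1}C(y_m)\,C(y)^{-1}\longrightarrow C(x)C(y)^{-1}.\]
Now apply Lemma \ref{hol}.
\end{proof}

\subsection{Uniform subexponential growth}

\begin{lemma}\label{glue}
There is $Q$ such that for all $z\in M$ and $N\ge1$, some $y\in M$ satisfies
\[|\A_y^N|\le Q,\qquad \dist(y_i,z_i)\le e^{-\tau\min\{i,N-i\}}\quad(0\le i\le N).\]
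\end{lemma}

\begin{proof}
Fix $\delta>0$ with $7\kappa^2\delta<\min\{1,\delta_0\}$. By compactness and full support, there is $l$ such that
\[S=\{x\in\Omega\cap\RR(\tau,l):|C(x)|\le l\}\]
meets every ball of radius $\delta$ in a set of positive measure. Choose three points independently at random,
\[u\in S\cap B(z,\delta),\qquad v\in S\cap B(z_N,\delta),\qquad w\in W,\]
where $W$ is the nonempty open set $\{w:\dist(w_i,z_i)<\delta e^{-\tau N}\text{ for }0\le i\le N\}$. Each point is distributed according to the normalized restriction of $\mu$. Put
\[q=[w,u],\qquad y=f^{-N}[v,q_N].\]
The brackets are defined, since $\dist(w,u)<2\delta$ and, by \eqref{bracket}, $\dist(v,q_N)<4\kappa\delta$. By \eqref{lps}, the law of $q$ is absolutely continuous with respect to $\mu$. So is the law of $q_N$, which is independent of $v$. A second application of \eqref{lps} shows that $y\in\Omega$ almost surely. Fix such an outcome.

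By \eqref{bracket}, for all $i\ge0$,
\begin{align*}
\dist(q_i,w_i),\ \dist(q_{-i},u_{-i})&\le2\kappa\delta e^{-\tau i},\\
\dist(y_{N+i},v_i),\ \dist(y_{N-i},q_{N-i})&\le4\kappa^2\delta e^{-\tau i}.
\end{align*}
The triangle inequality and the choice of $\delta$ give the required bound on $\dist(y_i,z_i)$. They also give $\dist(y_{-i},u_{-i})\le e^{-\tau i}$ and $\dist(y_{N+i},v_i)\le e^{-\tau i}$ for $i\ge0$. By Lemma \ref{leaf} and \eqref{comp}, both $|C(y)|$ and $|C(y_N)|$ are at most $le^L$. Hence $|\A_y^N|\le l^2e^{2L}=:Q$.
\end{proof}

\begin{proposition}\label{unif}
We have $M=\RR(\tau,l)$ for some $l$.
\end{proposition}

\begin{proof}
The sequence $a_n=\max_x\log|\A_x^n|$ is nonnegative and subadditive, so $\chi=\lim_{n\to+\infty}a_n/n$ exists. Since $|\A_x^{-n}|=|\A^n_{x_{-n}}|$, it suffices to show that $\chi=0$.

Suppose that $\chi>0$, and put $\eta=\chi/(3r)$, $c=\tau\eta$ and $\eps=c\alpha/4$. For large $n$ we have $a_m\le\chi m+\eps n$ for all $0\le m\le n$, so \eqref{sub} holds at every point $x$. Let $k=\lceil\eta n\rceil$, and apply Lemma \ref{glue} with $z=x_{-k}$ and $N=n+2k$. The resulting point $y$ satisfies
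\[\dist(x_i,y_{k+i})\le e^{-cn}\quad(0\le i\le n),\qquad |\A_{y_k}^n|\le Qe^{2rk}\le Qe^{2r}e^{2\chi n/3}.\]
Lemma \ref{tele} now gives $e^{a_n}\le Qe^{2r}e^{2\chi n/3}+e^{(\chi-\eps)n}$ for every large $n$. This contradicts $a_n/n\to\chi$.
\end{proof}

\subsection{H\"older continuity}
By Proposition \ref{unif}, Lemma \ref{leaf} holds at all points of $\Omega$ with a single constant $L$. By \eqref{lps}, for almost every pair $(x,y)$ with $\dist(x,y)<\delta_0$, the points $x$, $y$ and $[x,y]$ all lie in $\Omega$. Comparing $C(x)$ and $C(y)$ with $C([x,y])$ by means of \eqref{bracket} and Lemma \ref{leaf}, we get
\begin{equation}\label{holder}
D(C(x),C(y))\le2L\kappa^\alpha\dist(x,y)^\alpha.
\end{equation}

Let $\Omega'$ be the set of $x\in\Omega$ for which \eqref{holder} holds for almost every $y\in B(x,\delta_0)$. It has full measure by Fubini's theorem. Let $x,x'\in\Omega'$ with $\dist(x,x')<\delta_0$. By full support, there are points $y$ arbitrarily near $x$ for which both $(x,y)$ and $(x',y)$ satisfy \eqref{holder}. Hence $(x,x')$ satisfies it too.

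Since $\Omega'$ is dense and $D$ is complete, $C|_{\Omega'}$ extends to a continuous map $\widehat C$ on $M$ that satisfies \eqref{holder} whenever $\dist(x,y)<\delta_0$. By compactness, $|\widehat C|$ is bounded, so \eqref{comp} shows that $\widehat C$ is $\alpha$-H\"older for $d$. Finally, the equation $A(x)=\widehat C(fx)\widehat C(x)^{-1}$ holds on the dense set $\Omega'\cap f^{-1}\Omega'$, and therefore everywhere. This proves Theorem \ref{thmB}. \qed

\begin{thebibliography}{99}

\bibitem{BaP} L. Backes and M. Poletti, \emph{A Liv\v{s}ic theorem for matrix cocycles over non-uniformly hyperbolic systems}, arXiv:1802.04217.

\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform hyperbolicity: dynamics of systems with nonzero Lyapunov exponents}, Cambridge University Press, 2007.

\bibitem{Bu} C. Butler, \emph{Measurable rigidity of the cohomological equation for linear cocycles over hyperbolic systems}, arXiv:1510.07719.

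\bibitem{FMW} D. Fisher, D. W. Morris and K. Whyte, \emph{Nonergodic actions, cocycles and superrigidity}, New York J. Math. \textbf{10} (2004), 249--269.

\bibitem{GG} G. Grabarnik and M. Guysinsky, \emph{Liv\v{s}ic theorem for Banach rings}, arXiv:1408.5639.

\bibitem{K11} B. Kalinin, \emph{Liv\v{s}ic theorem for matrix cocycles}, Ann. of Math. \textbf{173} (2011), 1025--1042.

\bibitem{KS18} B. Kalinin and V. Sadovskaya, \emph{Lyapunov exponents of cocycles over non-uniformly hyperbolic systems}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 5105--5118.

\bibitem{KM} A. Karlsson and G. A. Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. \textbf{208} (1999), 107--123.

\bibitem{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.

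\bibitem{KeM} A. S. Kechris and B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{L71} A. N. Liv\v{s}ic, \emph{Homology properties of Y-systems}, Mat. Zametki \textbf{10} (1971), 555--564.

\bibitem{L72} A. N. Liv\v{s}ic, \emph{Cohomology of dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1296--1320.

\bibitem{P} M. Pollicott, \emph{Lectures on ergodic theory and Pesin theory on compact manifolds}, Cambridge University Press, 1993.

\bibitem{S15} V. Sadovskaya, \emph{Cohomology of fiber bunched cocycles over hyperbolic systems}, arXiv:1307.3196.

\bibitem{S17} V. Sadovskaya, \emph{Fiber bunching and cohomology for Banach cocycles over hyperbolic systems}, arXiv:1612.03453.

\bibitem{V} M. Viana, \emph{Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents}, Ann. of Math. \textbf{167} (2008), 643--680.

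\bibitem{WS} Z. Wang and W. Sun, \emph{Lyapunov exponents of hyperbolic measures and hyperbolic periodic orbits}, arXiv:1908.09181.

\bibitem{ZC19} R. Zou and Y. Cao, \emph{Liv\v{s}ic theorem for matrix cocycles over nonuniformly hyperbolic systems}, Stoch. Dyn. \textbf{19} (2019).

\bibitem{ZC} R. Zou and Y. Cao, \emph{Liv\v{s}ic theorems for Banach cocycles: existence and regularity}, arXiv:2004.00928.

\end{thebibliography}

\end{document}
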